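\documentclass{amsart}
\usepackage{amssymb,amsthm,a4wide}
\usepackage[T1]{fontenc}

\newcommand{\C}{\mathbb C}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\spann}{\operatorname{span}}
\newcommand{\hA}{\widehat A}
\newcommand{\hn}{\widehat\nabla}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem*{con}{Convention}
\theoremstyle{definition}
\newtheorem{defn}{Definition}
\theoremstyle{remark}
\newtheorem{rem}{Remark}

\title[Closed K\"ahler manifolds with degree of mobility $\ge 3$]{Closed K\"ahler manifolds with degree of mobility $\ge 3$: a short proof of rigidity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Fedorova, Kiosak, Matveev and Rosemann showed that a closed connected K\"ahler manifold of any signature, of real dimension $\ge4$ and degree of mobility $\ge 3$, is $\C P(n)$ with a multiple of the Fubini--Study metric, unless all $h$-projectively equivalent metrics share its Levi-Civita connection. We give a short proof of this theorem. The local part is linear algebra on the holomorphic tangent space. The global part consists in looking at the extreme points of two functions. In particular, Tanno's theorem is not needed.
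\end{abstract}

\maketitle

\section{Introduction}

\subsection{$h$-planar curves and $h$-projective equivalence}
Throughout, $(M,g,J)$ is a connected K\"ahler manifold of complex dimension $n\ge2$, the signature of $g$ is unrestricted, and $\nabla$ is the Levi-Civita connection. Following Otsuki and Tashiro \cite{OT}, a regular curve $\gamma$ is \emph{$h$-planar} if $\nabla_{\dot\gamma}\dot\gamma\in\spann\{\dot\gamma,J\dot\gamma\}$. A second K\"ahler metric $\bar g$ on $(M,J)$ is \emph{$h$-projectively} (or \emph{c-projectively}) \emph{equivalent} to $g$ if it has the same $h$-planar curves. It is \emph{affinely equivalent} to $g$ if it has the same Levi-Civita connection.

The model is $\C P(n)$ with the Fubini--Study metric $g_{FS}$ of holomorphic sectional curvature $1$. The pullback of $g_{FS}$ by any element of $PGL(n+1,\C)$ is $h$-projectively equivalent to $g_{FS}$.

\subsection{The linear equation and the degree of mobility}

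\begin{con}
We work on $T=T^{1,0}M$, with the hermitian form $\langle v,w\rangle=g(v,\bar w)$. We put $v^*=\langle\,\cdot\,,v\rangle$, so that $wv^*$ is the endomorphism $u\mapsto\langle u,v\rangle w$. Real tangent vectors are written $\xi=v+\bar v$ with $v\in T$. A $g$-symmetric endomorphism of $TM$ commuting with $J$ is identified with a self-adjoint endomorphism of $T$. Traces are complex traces, and a scalar $\mu$ also stands for $\mu\,\Id$.
\end{con}

Self-adjoint endomorphisms are a real form of $\End T$, so for them linear independence over $\mathbb R$ and over $\C$ mean the same. To a K\"ahler metric $\bar g$ on $(M,J)$ one attaches the self-adjoint endomorphism
\begin{equation}\label{eq:A}
A=\Big(\frac{\det\bar g}{\det g}\Big)^{\frac1{2(n+1)}}\bar g^{-1}g,
\qquad\text{so that}\qquad \bar g=(\det\nolimits_{\mathbb R}A)^{-1/2}\,g(A^{-1}\cdot\,,\cdot).
\end{equation}

\begin{thm}[Domashev--Mike\v s \cite{DM}]\label{thm:DM}
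The metric $\bar g$ is $h$-projectively equivalent to $g$ if and only if, for some section $\Lambda$ of $T$ and all $\xi=v+\bar v$,
\begin{equation}\label{eq:main}
\nabla_\xi A=v\Lambda^*+\Lambda v^*.
\end{equation}
\end{thm}

This is the equation of \cite[Theorem 1]{FKMR} restricted to $T$; our $\Lambda$ is twice the $(1,0)$-part of the vector field $\lambda^i$ used there. The trace of \eqref{eq:main} gives $\Lambda^*=\partial\lambda$, where $\lambda:=\tr A$. Thus $A$ determines $\Lambda$. By a \emph{solution} we always mean a self-adjoint $A$ satisfying \eqref{eq:main}. The identity is a solution.

\begin{defn}
The dimension $D$ of the real vector space of solutions is the \emph{degree of mobility} of $g$.
\end{defn}

\begin{rem}\label{rem:aff}
If $\Lambda\equiv0$, then $A$ is parallel. By \eqref{eq:A} so is $\bar g$, which is therefore affinely equivalent to $g$.
\end{rem}

\subsection{Main result}
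We give a new proof of \cite[Theorem 2]{FKMR}:

\begin{thm}[Fedorova--Kiosak--Matveev--Rosemann]\label{thm:main}
Suppose that $(M,g,J)$ is closed and connected, of any signature, with $\dim_{\mathbb R}M=2n\ge4$ and $D\ge3$. Then one of the following holds:
\begin{itemize}
\item for some real constant $c\neq0$, $(M,cg,J)$ is holomorphically isometric to $(\C P(n),g_{FS})$;
\item all K\"ahler metrics $h$-projectively equivalent to $g$ are affinely equivalent to $g$.
\end{itemize}
\end{thm}

Besides Theorem~\ref{thm:DM} and the standard identities for K\"ahler curvature, we use two textbook facts.
\begin{itemize}
\item[(F1)] In a connected complex manifold, the complement of a proper analytic subset is dense and connected \cite[Chapter I]{GR}.
\item[(F2)] A complete, simply connected, positive definite K\"ahler manifold of constant holomorphic sectional curvature $1$ is holomorphically isometric to $(\C P(n),g_{FS})$ \cite[Chapter IX, \S7]{KN}.
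\end{itemize}

\subsection{History, and what is simplified}
The proof in \cite{FKMR} first shows that the Hessian of $\lambda$ has the form $\mu+BA$ with $B$ constant. It then proves that $g$ is definite by studying the eigenspaces of a special solution, and it ends by quoting Tanno's characterization of $\C P(n)$ \cite{Tanno}. The global part is treated in the same way in \cite{FR}.

Calderbank, Matveev and Rosemann \cite[\S2]{CMR} related the constancy of $B$ to the nullity of the curvature. Their argument uses the local classification of hamiltonian $2$-forms \cite{ACG} in a low rank case, and it relies on \cite{FKMR} to pass from a dense set to $M$. Calderbank, Eastwood, Matveev and Neusser \cite[\S\S6--7]{CEMN} developed nullity systematically. Using the theory of the Tanno equation, they obtained a version of Theorem~\ref{thm:main} for complete positive definite metrics. We do not treat non-compact manifolds here.

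We keep the extended system of \cite{FKMR} as the intermediate goal. The following steps are different.
\begin{itemize}
\item The constancy of $B$ takes two paragraphs of linear algebra at one point (Lemma~\ref{lem:const}), followed by (F1). No normal forms, eigenvalue functions or geodesics appear. The point is to apply one curvature identity to two solutions at once.
\item Definiteness is obtained by adding two inequalities, before any eigenspace is considered (Section~\ref{sec:pos}).
\item Tanno's theorem is replaced by the identity $ZF=(4-2\mu)F$, for a vector field $Z$ and a function $F\ge0$ built from the curvature (Section~\ref{sec:flat}).
\end{itemize}
Several ingredients are known, and we reprove them. For Lemma~\ref{lem:int} see \cite{DM,ACG} and \cite[Lemmas 1 and 3]{CMR}. The statements of Lemmas~\ref{lem:indep} and~\ref{lem:alg} occur in \cite[\S2]{FKMR}, and those of Lemma~\ref{lem:G} in \cite[\S2]{CMR}. Both papers also observe that a non-constant $B$ forces $A$ to have rank one up to a scalar. The matrix $\hA$ of Section~\ref{sec:pos} and the idea of replacing it by a projector come from \cite[\S4]{FKMR}. The connection that makes $\hA$ parallel is taken from \cite{MR,CMR,CEMN}. Numbering of quoted results follows the arXiv versions.

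\subsection{Plan of the proof}
\begin{itemize}
\item Section~\ref{sec:local} shows that, if $D\ge3$, each non-parallel solution satisfies an extended system with a constant $B$. Compactness is not used there, and $D\ge3$ is not used afterwards.
\item Section~\ref{sec:B0} excludes $B=0$ on closed manifolds.
\item Section~\ref{sec:pos} shows that $-Bg$ is positive definite.
\item Section~\ref{sec:flat} shows that the holomorphic sectional curvature is constant.
\end{itemize}

\subsection{Ideas borrowed from projective geometry}
Three ideas have real counterparts. First, Bolsinov, Kiosak and Matveev \cite{BKM} viewed the curvature as a \emph{sectional operator}, and the proof of Lemma~\ref{lem:alg} is their uniqueness argument; see \cite[Proposition 5]{Bol}, and \cite{Kon} for simple complex Lie algebras. On $\mathfrak{gl}(n,\C)$ it needs no computation of traces. Second, Matveev and Mounoud \cite[\S4]{MM} proved definiteness by writing a cone metric as the sum of two parallel semidefinite forms. They first decompose the cone, a step we can skip. Third, Section~\ref{sec:flat} is in the spirit of Gallot's theorem on reducible cones \cite{Gallot}: the curvature of a non-flat factor would blow up at its vertex.

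\section{Local theory: the extended system holds}\label{sec:local}

In this section we establish

\begin{thm}\label{thm:ext}
Assume $D\ge3$, and let $A$ be a solution with $\Lambda\not\equiv0$. Then there are a real constant $B$ and a smooth real function $\mu$ such that, on all of $M$ and for all $\xi=v+\bar v$,
\begin{equation}\label{eq:ext}
\nabla_\xi A=v\Lambda^*+\Lambda v^*,\qquad
\nabla_\xi\Lambda=(\mu+BA)v,\qquad
\xi(\mu)=B(\Lambda^*v+v^*\Lambda).
\end{equation}
\end{thm}

The last equation says that $d\mu=B\,d\lambda$.

\subsection{The integrability condition}
The indices $a,b,c,d,e$ refer to $T$. We write $\nabla^a=g^{a\bar b}\nabla_{\bar b}$, $\lambda_a=\nabla_a\lambda$ and $\lambda^a=\nabla^a\lambda$. Then $\Lambda=(\lambda^a)$, and \eqref{eq:main} becomes
\begin{equation}\label{eq:ind}
\nabla_cA^a_b=\delta^a_c\lambda_b,\qquad \nabla^dA^a_b=\lambda^a\delta^d_b.
\end{equation}
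Since $g$ is K\"ahler, $[\nabla_c,\nabla_d]=0$, and the curvature is given by $[\nabla_c,\nabla^d]w^a=R^{ad}_{bc}w^b$. The Bianchi identities say that $R^{ad}_{bc}$, $\nabla_eR^{ad}_{bc}$ and $\nabla^eR^{ad}_{bc}$ are each totally symmetric in the upper indices and totally symmetric in the lower indices.

We let $R$ act on $X\in\End T$ by $R(X)^a_b=R^{ad}_{bc}X^c_d$. This operator is symmetric for the bilinear form $\tr(XY)$. The parallel tensor
\[
K^{ad}_{bc}=\delta^a_c\delta^d_b+\delta^a_b\delta^d_c,\qquad K(X)=X+\tr X,
\]
has the same symmetries as $R$. The holomorphic sectional curvature in a non-null direction $v+\bar v$ is $\langle R(vv^*)v,v\rangle/\langle v,v\rangle^2$, so $R=K$ means that it is identically $2$.

For a solution $A$, let $L$ be the self-adjoint endomorphism $L^a_b=\nabla_b\lambda^a=\nabla^a\lambda_b$.

\begin{lem}\label{lem:int}
For every solution, $\nabla_c\lambda_b=0$; that is, $\Lambda$ is holomorphic. Moreover,
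\begin{equation}\label{eq:int}
[R(X),A]=[L,X]\qquad\text{for all }X\in\End T.
\end{equation}
\end{lem}

\begin{proof}
The tensor $\nabla_e\nabla_cA^a_b=\delta^a_c\nabla_e\lambda_b$ is symmetric in $e,c$. Contracting $a$ with $c$ gives $(n-1)\nabla_e\lambda_b=0$. Next, \eqref{eq:ind} gives $[\nabla_c,\nabla^d]A^a_b=L^a_c\delta^d_b-\delta^a_cL^d_b$. Contracting this with $X^c_d$ yields \eqref{eq:int}.
\end{proof}

By (F1), the set $\{\Lambda\ne0\}$ is therefore either empty, or dense and connected.

\subsection{Three independent solutions are independent on a dense set}

\begin{lem}\label{lem:indep}
Let $A_1=\Id,A_2,A_3$ be solutions that are linearly independent over the constants. Then the open set $U$ of points where their values are linearly independent is dense.
\end{lem}

\begin{proof}
Suppose not. Then there are $k\in\{2,3\}$ and a nonempty connected open set $W$ on which $A_1,\dots,A_{k-1}$ are pointwise independent and $A_k=\sum_{j<k}f_jA_j$, with smooth real $f_j$. Differentiating along $v\in T$ gives
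\[
v\Gamma^*=\sum_{j<k}v(f_j)A_j,\qquad\text{where }\Gamma=\Lambda_k-\sum_{j<k}f_j\Lambda_j .
\]
At a point with $\Gamma\ne0$, the endomorphisms $v\Gamma^*$ would form a subspace of $\spann_\C\{\Id,A_2\}$ of dimension $n\ge2$. This subspace would contain $\Id$, although its elements have rank at most one. So $\Gamma=0$, and the real functions $f_j$ are constant.

Now $A_k-\sum f_jA_j$ is a solution on $M$ that vanishes on $W$. Its holomorphic field $\Lambda$ vanishes on $W$, hence on $M$. So this solution is parallel, hence zero, which is a contradiction.
\end{proof}

\subsection{Two solutions determine the Hessian}

\begin{lem}\label{lem:alg}
Let $A,A'$ be solutions such that $\Id,A,A'$ are independent at a point. Then at this point
\[
L=\mu+BA,\qquad L'=\mu'+BA'
\]
for unique real numbers $\mu,\mu'$ and one common real number $B$.
\end{lem}

\begin{proof}
By \eqref{eq:int}, $\ad_A\circ R=-\ad_L$ and $\ad_{A'}\circ R=-\ad_{L'}$. For the form $\tr(XY)$, the operator $R$ is symmetric and each $\ad$ is skew. So the second equation transposes to $R\circ\ad_{A'}=-\ad_{L'}$. Evaluating $\ad_A\circ R\circ\ad_{A'}$ in two ways, we get $[L,[A',X]]=[A,[L',X]]$, that is,
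\[
LXA'+A'XL-AXL'-L'XA=(LA'-AL')X+X(A'L-L'A).
\]
Sending $Y\otimes Y'$ to the map $X\mapsto YXY'$ identifies $\End T\otimes\End T$ with $\End(\End T)$. Hence
\[
L\otimes A'+A'\otimes L-A\otimes L'-L'\otimes A\ \in\ \End T\otimes\Id+\Id\otimes\End T.
\]
Apply $\varphi\otimes\varphi$, where $\varphi$ is any linear functional on $\End T$ with $\varphi(\Id)=0$. The result is
\[
\varphi(L)\varphi(A')=\varphi(A)\varphi(L').
\]
As linear forms in $\varphi$, the factors $\varphi(A)$ and $\varphi(A')$ are independent. Unique factorization gives a number $B$ with $\varphi(L)=B\varphi(A)$ and $\varphi(L')=B\varphi(A')$ for all such $\varphi$. Thus $L-BA$ and $L'-BA'$ are scalars. The coefficients are unique by independence, and real by self-adjointness.
\end{proof}

\subsection{The function $B$ is locally constant}

\begin{lem}\label{lem:G}
Let $A$ be a solution with $L=\mu+BA$ on an open set, where $\mu,B$ are smooth real functions. Put $G=R+BK$, $\beta=\partial B$ and $\theta=\partial\mu-B\,\partial\lambda$. Then on this set:
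\begin{enumerate}
\item[(a)] $G(X)$ commutes with $A$ for every $X$.
\item[(b)] $G(v\Lambda^*)=-\beta(v)A-\theta(v)$, and consequently
\begin{equation}\label{eq:sym}
\beta(v)Aw+\theta(v)w=\beta(w)Av+\theta(w)v\qquad\text{for all }v,w\in T.
\end{equation}
\item[(c)] If $B$ is locally constant, then $d\mu=B\,d\lambda$, $\ G^{ad}_{bc}\lambda_a=0$ and $G^{ad}_{bc}\lambda^b=0$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) By \eqref{eq:int}, $[G(X),A]=[L,X]+B[X,A]=0$.

(b) Since $\nabla_c\lambda_b=0$, we have $\nabla_cL^a_b=[\nabla_c,\nabla^a]\lambda_b=-R^{ad}_{bc}\lambda_d$. Therefore
\[
-R(v\Lambda^*)=\nabla_vL=v(\mu)+\beta(v)A+Bv\Lambda^*=\theta(v)+\beta(v)A+BK(v\Lambda^*),
\]
which is the first claim. The second holds because $G(v\Lambda^*)w$ is symmetric in $v,w$.

(c) If $\beta=0$, then \eqref{eq:sym} reads $\theta(v)w=\theta(w)v$. So $\theta=0$, because $n\ge2$. This gives $d\mu=B\,d\lambda$ and, by (b), $G^{ad}_{bc}\lambda_a=0$. The remaining identity is the complex conjugate of this one.
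\end{proof}

\begin{lem}\label{lem:const}
Let $A,A'$ be solutions such that $\Id,A,A'$ are pointwise independent on an open set $U$. Then the function $B$ of Lemma~\ref{lem:alg} is locally constant on $U$.
\end{lem}

\begin{proof}
By pointwise independence, $B,\mu,\mu'$ are smooth on $U$. So Lemma~\ref{lem:G} applies to both $A$ and $A'$, with the same $G$ and the same $\beta$. Suppose that $\beta\ne0$ at some point, and choose $w\in T$ there with $\beta(w)=1$.

Let $n=2$. By (a) for $A'$ and (b) for $A$, the endomorphism $A'$ commutes with $-G(w\Lambda^*)=A+\theta(w)$, hence with $A$. But a $2\times2$ matrix commuting with the non-scalar matrix $A$ lies in $\spann_\C\{\Id,A\}$. This contradicts independence.

Let $n\ge3$, and write $H=\ker\beta=u^\perp$ with $u\in T$. Since $\dim H\ge2$, identity \eqref{eq:sym} for pairs of vectors in $H$ gives $\theta|_H=0$. For $v\in H$ and our chosen $w$, it then gives $(A+\theta(w))v=0$. As $\dim H>n/2$, the space $H$ contains a non-null vector, so the eigenvalue $-\theta(w)$ of $A$ is real. Thus $A+\theta(w)$ is self-adjoint and vanishes on $u^\perp$, which makes it a multiple of $uu^*$. So $A\in\spann\{\Id,uu^*\}$. The same argument puts $A'$ in the same plane, again contradicting independence.
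\end{proof}

\subsection{End of the proof of Theorem~\ref{thm:ext}}
Since $\Lambda\not\equiv0$, the solutions $\Id$ and $A$ are independent over the constants. As $D\ge3$, there is a third independent solution $A'$. By Lemmas~\ref{lem:indep}, \ref{lem:alg} and~\ref{lem:const}, we have $L=\mu+BA$ on a dense open set $U$, with $B$ locally constant. Contracting $d$ with $c$ in $G^{ad}_{bc}\lambda^b=0$ gives
\[
R^{ac}_{bc}\lambda^b=-(n+1)B\lambda^a\qquad\text{on }U.
\]
The left side is smooth on $M$. Dividing locally by a nonzero component $\lambda^a$, we see that $B$ extends smoothly from $U\cap\{\Lambda\ne0\}$ to $\{\Lambda\ne0\}$. The extension has zero differential, by density. Since $\{\Lambda\neq0\}$ is connected and dense, $B$ is a single constant on $U$.

Now $\mu=\frac1n\tr(L-BA)$ is smooth on $M$, and $L=\mu+BA$ holds everywhere by continuity. As $\Lambda$ is holomorphic, this is the second equation of \eqref{eq:ext}. The third is Lemma~\ref{lem:G}(c). \qed

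\section{The constant $B$ is not zero}\label{sec:B0}

From now on $M$ is closed, and $(A,\Lambda,\mu)$ satisfies \eqref{eq:ext} with $\Lambda\not\equiv0$.

\begin{lem}\label{lem:B0}
$B\ne0$.
\end{lem}

\begin{proof}
If $B=0$, then $\mu$ is constant and $\Delta\lambda=2\tr L=2n\mu$. Integration over $M$ gives $\mu=0$. So $\Lambda$ is parallel. It vanishes at a maximum point of $\lambda$, hence everywhere, contrary to our assumption.
\end{proof}

Replacing $(g,A,\Lambda,\mu)$ by $(-Bg,\,A,\,-\Lambda/B,\,-\mu/B)$ leaves $\nabla$ unchanged and turns \eqref{eq:ext} into the same system with $B=-1$. We assume from now on that this has been done.

\section{For $B=-1$ the metric is positive definite}\label{sec:pos}

\begin{thm}\label{thm:pos}
If $M$ is closed and \eqref{eq:ext} with $B=-1$ has a solution with $\Lambda\not\equiv0$, then $g$ is positive definite.
\end{thm}

\subsection{Solutions of the extended system are parallel endomorphisms}
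Equip the bundle $E=\C\oplus T$ with the hermitian form $|f|^2+\langle w,w\rangle$, where $(f,w)\in E$. Define a connection on $E$, and write a general self-adjoint endomorphism of $E$, as
\[
\hn_\xi=\nabla_\xi+\begin{pmatrix}0&v^*\\-v&0\end{pmatrix},
\qquad
\hA=\begin{pmatrix}\mu&\Lambda^*\\ \Lambda&A\end{pmatrix}.
\]
The first matrix is skew-adjoint, so $\hn$ preserves the hermitian form. Its commutator with $\hA$ gives
\[
\hn_\xi\hA=\begin{pmatrix}
\xi(\mu)+\Lambda^*v+v^*\Lambda&\big(\nabla_\xi\Lambda-(\mu-A)v\big)^*\\[2pt]
\nabla_\xi\Lambda-(\mu-A)v&\nabla_\xi A-v\Lambda^*-\Lambda v^*
\end{pmatrix}.
\]
Hence \emph{$\hA$ is parallel if and only if $(A,\Lambda,\mu)$ satisfies \eqref{eq:ext} with $B=-1$.}

\subsection{Proof of Theorem~\ref{thm:pos}}\label{sec:extreme}
Since $d\mu=-d\lambda\not\equiv0$, the maximum $\mu_+=\mu(p)$ is larger than the minimum $\mu_-=\mu(q)$. At $p$ we have $\Lambda=0$, and the complex Hessian of $\mu$ is non-positive:
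\[
0\ \ge\ \nabla^2\mu(v,\bar v)=-\langle Lv,v\rangle=\langle(A-\mu_+)v,v\rangle .
\]
So the hermitian form on $E$ defined by $\mu_+-\hA$ is non-negative at $p$, where this endomorphism is block diagonal with blocks $0$ and $\mu_+-A$. The form is parallel, so it is non-negative everywhere. In the same way, starting from $q$, the form defined by $\hA-\mu_-$ is non-negative everywhere.

The sum of these two forms is $\mu_+-\mu_->0$ times the hermitian form of $E$. The latter is therefore non-negative and, being nondegenerate, positive definite. So is its restriction to $T$. \qed

\section{A maximum principle finishes the proof of Theorem~\ref{thm:main}}\label{sec:flat}

\begin{thm}\label{thm:flat}
Under the assumptions of Theorem~\ref{thm:pos}, the tensor $G=R-K$ vanishes.
\end{thm}

\subsection{A parallel projector annihilates the curvature}
For an endomorphism $Y$ of $T$, we write $YG$ for the tensor $Y^a_eG^{ed}_{bc}$. Norms refer to the metric $g$, now known to be positive definite.

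\begin{lem}\label{lem:max}
Let $\hA$ be a parallel orthogonal projector of $E$, with blocks $\mu,\Lambda,A$ as above. If $\mu$ is not constant, then $AG=0$.
\end{lem}

\begin{proof}
The diagonal blocks of $\hA^2=\hA$ give
\[
|\Lambda|^2=\mu(1-\mu),\qquad A^2=A-\Lambda\Lambda^*.
\]
In particular $0\le\mu\le1$. The triple $(A,\Lambda,\mu)$ solves \eqref{eq:ext} with $B=-1$, so Lemma~\ref{lem:G} applies, with $L=\mu-A$. By part (c), $\Lambda\Lambda^*G=0$, and so $A^2G=AG$.

We differentiate along the real vector field $Z=\Lambda+\bar\Lambda$, for which $\nabla_Z=\lambda^e\nabla_e+\lambda_e\nabla^e$. The second Bianchi identity and the derivatives of the two identities for $G$ in Lemma~\ref{lem:G}(c) give
\[
\lambda^e\nabla_eG^{ad}_{bc}=\lambda^e\nabla_bG^{ad}_{ec}=-G^{ad}_{ec}L^e_b,
\qquad
\lambda_e\nabla^eG^{ad}_{bc}=\lambda_e\nabla^aG^{ed}_{bc}=-L^a_eG^{ed}_{bc}.
\]
By Lemma~\ref{lem:G}(a) the two right-hand sides are equal, so $\nabla_ZG=-2(\mu-A)G$. From \eqref{eq:ext} we also have $\nabla_ZA=2\Lambda\Lambda^*$ and $Z\mu=-2|\Lambda|^2$. Hence
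\[
\nabla_Z(AG)=2(1-\mu)AG,\qquad Z(1-\mu)=2\mu(1-\mu).
\]
The smooth non-negative function $F=(1-\mu)\,|AG|^2$ therefore satisfies
\[
ZF=(4-2\mu)F .
\]
At a maximum point of $F$ the left side is zero, while $4-2\mu\ge2$. Thus $F\equiv0$. So $AG=0$ wherever $\mu<1$, and in particular on $\{\Lambda\ne0\}$. This set is nonempty because $\mu$ is not constant, so it is dense.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:flat}}
Take $\hA$, $p$ and $q$ as in Section~\ref{sec:extreme}. The kernel of $\hA-\mu_+$ is a parallel subbundle of $E$, so the orthogonal projector $P$ onto it is parallel. The vector $(1,0)\in E$ is an eigenvector of $\hA$ with eigenvalue $\mu_+$ at $p$, and with eigenvalue $\mu_-\neq\mu_+$ at $q$. Hence the upper left entry of $P$ is $1$ at $p$ and $0$ at $q$.

Lemma~\ref{lem:max} therefore applies to both $P$ and $\Id-P$. If $A_P$ is the lower right block of $P$, it gives $A_PG=0$ and $(\Id-A_P)G=0$. Adding these, we get $G=0$. \qed

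\subsection{Proof of Theorem~\ref{thm:main}}
Suppose that some $\bar g$ is $h$-projectively but not affinely equivalent to $g$. By Theorem~\ref{thm:DM} and Remark~\ref{rem:aff}, there is a solution with $\Lambda\not\equiv0$. By Theorem~\ref{thm:ext} it satisfies \eqref{eq:ext}, and $B\ne0$ by Lemma~\ref{lem:B0}. By Theorems~\ref{thm:pos} and~\ref{thm:flat}, the metric $-Bg$ is positive definite and has holomorphic sectional curvature $2$.

Put $c=-2B$. Then $cg$ is a complete metric of holomorphic sectional curvature $1$. By (F2), the universal cover of $(M,cg,J)$ is $(\C P(n),g_{FS})$. A deck transformation is a holomorphic automorphism of $\C P(n)$, so it is induced by a linear map of $\C^{n+1}$, and an eigenvector gives a fixed point. Thus every deck transformation is the identity, and $(M,cg,J)$ is $(\C P(n),g_{FS})$. \qed

\end{document}
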